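# The optimal exponent in Pogorelov estimates for degenerate $k$-curvature and $k$-Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao and Jiao proved that $(\bar u-u)^{\max\{3,k-1\}}|h|\le C$ for graphs with $\sigma_k(\kappa)=f$, when $f^{1/(k-1)}\in C^{1,1}$ and $\bar u$ is $(k+1)$-convex. We replace $(k+1)$-convexity by admissibility and lower the exponent to $1$, which is optimal. The constant depends on the modulus of continuity of $Du$ at one scale. With only a gradient bound we obtain an explicit exponent less than $2$. For the $k$-Hessian equation, exponent $1$ holds with only a gradient bound. We also treat comparison functions that are merely Lipschitz. No constant depends on $\inf f$.

## 1. Introduction

Let $2\le k\le n$, let $\Omega\subset\mathbb R^n$ be a bounded open set, and let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. Let $u\in C^4(\Omega)\cap C(\overline\Omega)$. Denote by $M$ its graph, by $\nu$ the upward unit normal, by $h$ the second fundamental form, and by $\kappa$ the principal curvatures. We study

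$$\sigma_k(\kappa)=f(x,u),\qquad \kappa\in\Gamma_k. \tag{1.1}$$

Our standing assumptions are the following.

* $f=g^{k-1}$, where $0<g\in C^{1,1}(\Omega\times I)$ and $I=(\inf u-1,\sup u+1)$.
* $\bar u\in C(\overline\Omega)$ is locally Lipschitz, $\bar u\le u$ on $\partial\Omega$, and $|Du|,|D\bar u|\le L$ with $L\ge1$.

Put $\rho=(\bar u-u)_+$. We call $\bar u$ *admissible* if every $C^2$ function touching it from above has principal curvatures in $\overline\Gamma_k$ at the contact point. For $\bar u\in C^{1,1}$ this means that the curvatures of its graph lie in $\overline\Gamma_k$ almost everywhere.

The *data* are $n,k,L,\operatorname{diam}\Omega$ and $\|g\|_{C^{1,1}}$, together with $\|D^2\bar u\|_\infty$ when $\bar u\in C^{1,1}$ is assumed. Constants $C,c>0$ depend only on the data, and $C_n$ only on $n$. In particular, none depends on $\inf f$.

### Previous results

Pogorelov's estimate [P] for the Monge–Ampère equation has the weight $\rho$ to the first power. It was extended, with larger powers, to nondegenerate $k$-Hessian equations by Chou and Wang [CW], and to curvature equations with affine $\bar u$ by Sheng, Urbas and Wang [SUW]. The best subsequent results I know are these.

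* **Degenerate curvature equations.** Jiao and Jiao [JJ] proved $\rho^\alpha|h|\le C$ with $\alpha=\max\{3,k-1\}$, and remarked that $3$ can be replaced by any number greater than $2$. They assume that $u\in C^1(\overline\Omega)$ and that $\bar u\in C^{1,1}$ is $(k+1)$-convex (convex if $k=n$). Such a $\bar u$ is admissible.
* **Admissible comparison functions.** Qiu and Yan [QY] treated $k=2$ with constant $f$. Zhou [Z, Theorem 1.1] treated $2\le k<n$, with $\bar u\in C^2$ and $\kappa_1>\kappa_2$ everywhere. His constant is independent of $D^2\bar u$ but depends on $\inf f$. His exponent depends on $n$, $k$ and the slopes, and exceeds $2$ in the proof. For $k\ge n/2$ he also allows $f$ to depend on $Du$, which is not considered here.
* **Hessian equations.** In the degenerate case the known exponent is $\max\{2,k-1\}$ [JJ]. Lyu [L] obtains exponent $k-1$ for $k\ge5$ under a different condition on $f$. Li, Ren and Wang [LRW] obtained exponent $1$ in the nondegenerate case when $\bar u=0$ and the solution itself is $(k+1)$-convex.

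### New results

**Theorem 1.** *There is $\varepsilon_n>0$, depending only on $n$, with the following property. Let $u$ solve (1.1) and let $\bar u\in C^{1,1}$ be admissible. Let $\delta\in(0,1]$ be such that*

$$|Du(y)-Du(x)|\le\varepsilon_n\quad\text{whenever }x,y\in\Omega,\ |y-x|\le\delta\rho(x). \tag{1.2}$$

*Then*
$$\rho\,|h|\le C/\delta\quad\text{in }\Omega .$$

Condition (1.2) holds for some $\delta$ whenever $u\in C^1(\overline\Omega)$. Thus Theorem 1 applies to every pair $(u,\bar u)$ covered by the main theorem of [JJ]. The condition is also necessary, since a bound $\rho|h|\le A$ implies (1.2) with $\delta=c/(1+A)$.

The next two theorems do not involve (1.2).

**Theorem 2.** *Let $u$ solve (1.1) and let $\bar u$ be admissible.*

*(a) If $\bar u\in C^{1,1}$ and $|Du|\le\tan\theta_0$ with $0<\theta_0<\pi/2$, then*
$$\rho^\alpha|h|\le C(\text{data},\alpha,\theta_0)\qquad\text{for every }\alpha>1+(2\theta_0/\pi)^2 .$$
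*In particular $\rho^2|h|\le C$ for every $k$. If $k=n$, then $\rho|h|\le C$.*

*(b) If $\bar u$ is merely Lipschitz, then $\rho^\alpha|h|\le C$ for some $\alpha=\alpha(n,L)$.*

Part (a) improves both the hypothesis and the exponent of [JJ], using no information on $Du$ beyond its size. Part (b) removes from [Z, Theorem 1.1] the nondegeneracy, the smoothness of $\bar u$, and the restrictions $\kappa_1>\kappa_2$ and $k<n$.

**Theorem 3.** *Replace (1.1) by $\sigma_k(D^2u)=f(x,u)$, with the eigenvalues of $D^2u$ in $\Gamma_k$. If $\bar u\in C^{1,1}$ is $k$-convex, then $\rho\,|D^2u|\le C$.*

**Proposition 4.** *For every $2\le k\le n$, these estimates fail with any exponent $\alpha<1$, even when $f$ and $\bar u$ are constant and $\delta=1$.*

I do not know whether, for $k<n$, the constant in Theorem 1 can be made independent of $\delta$.

### Methods

Theorems 1 and 3 follow from a two-point maximum principle. It builds on the two-point quotient of Andrews [A, ALM] and on the nonsmooth penalization of Ishii and Lions [IL]. The new feature is a test function for which the troublesome terms cancel exactly in all principal directions but one. The remaining direction gives a large positive term.

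Theorem 2(a) refines the one-point argument of [CW, SUW, JJ]. Theorem 2(b) adapts the construction of plurisubharmonic exhaustion functions from Oka's lemma [D, Ha]. Distances to a graph are also used in [QY].

## 2. Preliminaries

Write $d(x)=\operatorname{dist}(x,\partial\Omega)$, so that $\rho\le2Ld$, and put $\gamma=1/(k-1)$. Ambient derivatives are denoted by $D$ and derivatives on $M$ by $\nabla$.

At a point of $M$ choose a principal frame $e_i$ with $\kappa_1\ge\dots\ge\kappa_n$. Set
$$F_i=\frac{\partial\sigma_k}{\partial\kappa_i},\quad F_{1i}=\frac{\partial^2\sigma_k}{\partial\kappa_1\partial\kappa_i},\quad \mathcal F=\sum F_i,\quad S=\sum F_i\kappa_i^2,\quad \mathcal L=\sum F_i\nabla_{ii}.$$
For the position vector $X$, the Gauss, Weingarten and Codazzi equations give

$$\nabla_i\nu=-\kappa_ie_i,\qquad \mathcal LX=kf\nu,\qquad \mathcal L\nu=-\nabla f-S\nu. \tag{2.1}$$

We use the following standard facts (see [W]): $0<F_1\le\dots\le F_n$; $|h|\le n\kappa_1$; and $F_i-F_1=(\kappa_1-\kappa_i)F_{1i}$, with $F_{1i}>0$ for $i\ge2$. The Newton–Maclaurin inequalities give, as in [JJ],

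$$\mathcal F\ge c\,\kappa_1^{\gamma}g^{k-2}. \tag{2.2}$$

Gårding's inequality [G] states that, for a symmetric matrix $B$ with eigenvalues in $\overline\Gamma_k$,

$$\sum F_iB_{ii}\ge kf^{1-1/k}\sigma_k(B)^{1/k}\ge0. \tag{2.3}$$

**Lemma 2.1.** *Let $\kappa\in\Gamma_k$.*

*(a) $k\sigma_k(\kappa)\le2nF_1\kappa_1$ and $S\le4n^2F_1\kappa_1^2$.*

*(b) Let $c_n=1/(16n^2)$. If $B$ is symmetric, has eigenvalues in $\overline\Gamma_k$, and has operator norm at most $1$, then*
$$\sum F_i\,(B-c_nB^2)_{ii}\ge-2F_1 .$$

*Proof.* (a) Let $\kappa'=(\kappa_2,\dots,\kappa_n)$. Since $\sigma_k(\kappa')=\sigma_k(\kappa)-\kappa_1F_1$,
$$0\le\sum_{i\ge2}F_{1i}\kappa_i^2=\sigma_1(\kappa')F_1-k\sigma_k(\kappa')\le2n\kappa_1F_1-k\sigma_k(\kappa).$$
This gives the first claim. It also gives
$$S=F_1|\kappa|^2+\sum_{i\ge2}(\kappa_1-\kappa_i)F_{1i}\kappa_i^2\le\big(n^2+2n(n+1)\big)F_1\kappa_1^2\le4n^2F_1\kappa_1^2 .$$

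(b) By continuity we may assume that the eigenvalues $\beta_1\ge\dots\ge\beta_n$ of $B$ lie in $\Gamma_k$. For $0\le t\le t_0=1/(8n^2)$ put
$$\beta_1(t)=\frac{\beta_1}{1-4n^2t\beta_1},\qquad \beta_i(t)=\frac{\beta_i}{1+t\beta_i}\quad(i\ge2).$$
Then $\dot\beta_1=4n^2\beta_1^2$, $\dot\beta_i=-\beta_i^2$, and $\beta_1(t)$ remains the largest entry. By (a), $\sigma_k(\beta(t))$ is nondecreasing while $\beta(t)\in\Gamma_k$. Since $\sigma_k=0$ on $\partial\Gamma_k$, the curve stays in $\Gamma_k$.

The numbers $\mu_i=\beta_i-c_n\beta_i^2$ are the eigenvalues of $B-c_nB^2$ in decreasing order, and $\mu_1\ge0$. We have $\beta_1(t_0)\le2$ and $\beta_i(t_0)\le\mu_i$ for $i\ge2$. Hence $(2,\mu_2,\dots,\mu_n)\in\Gamma_k$. The trace rearrangement inequality and (2.3) now give
$$\sum F_i(B-c_nB^2)_{ii}\ge\sum F_i\mu_i\ge-2F_1.\qquad\square$$

**Lemma 2.2.** *Let $X=(x,u(x))$ and $Y\in M$, with $\ell=|Y-X|<\min\{d(x),1\}$. Evaluate $f,g,Df$ at $X$ unless indicated otherwise. Then $|Df|\le Cg^{k-2}$ and*

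$$kf^{1-1/k}f(Y)^{1/k}\ge kf+\langle Df,Y-X\rangle-Cg^{k-2}\ell^2/d. \tag{2.4}$$

*Proof.* The first claim is immediate. Let $K$ bound $|Dg|$ and $|D^2g|$. Positivity of $g$ gives $0\le g-t|Dg|+Kt^2/2$ for $0\le t\le\min\{d,1\}$. Taking $t=\min\{d,1\}|Dg|/K$ yields $|Dg|^2\le Cg/d$.

If $g<\ell^2$, then $kf+|Df|\ell\le Cg^{k-2}\ell^2/d$, and (2.4) follows.

If $g\ge\ell^2$, then $(g(Y)-g)^2\le Cg\ell^2/d$. Put $s=g(Y)/g$. Convexity of $s^{-1/k}$ gives
$$ks^{1-1/k}\ge k+(k-1)(s-1)-(s-1)^2 .$$
Multiply by $f=g^{k-1}$ and use $g(Y)-g\ge\langle Dg,Y-X\rangle-C\ell^2$. $\square$

## 3. The weight

Assume $0\in\Omega$. Put
$$\psi(x,t)=\bar u(x)-t,\qquad \mathcal U=\{(x,t):x\in\Omega,\ \psi(x,t)<3Ld(x)\}.$$
For each $X\in M$, the set $\mathcal U$ contains the ball $B(X,d/5)$.

Suppose $\varphi_0$ is a locally Lipschitz function on $\mathcal U$ with $|D\varphi_0|\le C_0$ and $\varphi_0\le C_0\psi_+$. For small $\tau>0$ let $\chi_\tau$ be a standard mollifier. On $\{Z\in\mathcal U:\operatorname{dist}(Z,\partial\mathcal U)>\tau\}$ define
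$$\varphi=\varphi_0*\chi_\tau-C_0(1+10L)\tau .$$
On $\mathcal O=\{\varphi>0\}$ define the *weight associated with $\varphi_0$*:
$$\Psi=\varphi+\varphi^{1+\gamma}\big(4k(\operatorname{diam}\Omega)^2+|x|^2\big).$$

Let $M'=M\cap\mathcal O$. On $M'$ we have $\varphi\le C_0(\rho-10L\tau)\le10LC_0(d/5-\tau)$. Hence $M'$ is relatively compact in $M$ and, uniformly in $\tau$,

$$|D\Psi|\le C\ \text{ in }\mathcal O;\qquad \Psi(X)\le C\rho,\quad B(X,c\Psi(X))\subset\mathcal O\ \text{ for }X\in M'. \tag{3.1}$$

As a function of the independent variables $(\varphi,x)$, $\Psi$ has Hessian at least $\varphi^{1+\gamma}|dx|^2$, by completing a square. Therefore

$$D^2\Psi\ge\Psi_\varphi D^2\varphi+\varphi^{1+\gamma}|dx|^2,\qquad 1\le\Psi_\varphi\le C. \tag{3.2}$$

Since $\Psi\ge\varphi\to\varphi_0$ as $\tau\to0$, a uniform bound for $\Psi^\alpha\kappa_1$ on $M'$ gives a bound for $(\varphi_0)_+^\alpha|h|$ on $M$.

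**Lemma 3.1.** *Let $\bar u\in C^{1,1}$ be admissible. There is $A\ge1$, depending on the data, for which the weight associated with $\varphi_0=e^{A\psi}-1$ has the following property. Take $F_i,e_i$ at any point of $M$, and any vectors $Z_1,\dots,Z_n\in\mathbb R^{n+1}$. Then at every point of $\mathcal O$,*

$$\sum F_iD^2\Psi(Z_i,Z_i)\ge c\Psi^{1+\gamma}\mathcal F+c\sum F_i\langle D\Psi,Z_i\rangle^2-C\mathcal R, \tag{3.3}$$

*where $\mathcal R=F_1+\sum F_i|Z_i-e_i|^2$.*

*Proof.* Keep $F_i,e_i,\nu,Z_i$ fixed. At a point of $\mathcal U$ where $\psi$ is twice differentiable, let $T=(D\psi)^\perp$ and $B=D^2\psi|_T$. The form $B$ is a positive multiple of the second fundamental form of the graph of $\bar u$. So its eigenvalues lie in $\overline\Gamma_k$, and $|B|\le C$.

Let $\bar\nu$ be a unit normal to $T$ with $\langle\nu,\bar\nu\rangle\ge0$. The vectors
$$\bar e_i=e_i-\frac{\langle\bar\nu,e_i\rangle}{1+\langle\nu,\bar\nu\rangle}(\nu+\bar\nu)$$
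form an orthonormal basis of $T$, and $|\bar e_i-e_i|\le2|\langle D\psi,e_i\rangle|$.

Let $\mathbf e$ be the upward vertical unit vector. The vector $Z_i+\langle D\psi,Z_i\rangle\mathbf e$ lies in $T$. Write it as $\bar e_i+w_i$, so that
$$|w_i|\le C\big(|Z_i-e_i|+|\langle D\psi,Z_i\rangle|\big).$$
Since $D^2\psi$ annihilates $\mathbf e$, for any fixed small $c>0$ we have
$$D^2\psi(Z_i,Z_i)=B(\bar e_i+w_i,\bar e_i+w_i)\ge B(\bar e_i,\bar e_i)-c|B\bar e_i|^2-C|w_i|^2 .$$
Lemma 2.1(b), applied to a fixed multiple of $B$, gives
$$\sum F_iD^2\psi(Z_i,Z_i)\ge-C'\Big(\mathcal R+\sum F_i\langle D\psi,Z_i\rangle^2\Big).$$

Take $A=C'+1$. Since $\psi$ is bounded above on $\mathcal U$,
$$\sum F_iD^2\varphi_0(Z_i,Z_i)\ge c\sum F_i\langle D\varphi_0,Z_i\rangle^2-C\mathcal R\quad\text{a.e. in }\mathcal U .$$
By Jensen's inequality the same holds everywhere for $\varphi$. Now (3.3) follows from (3.2) and the two inequalities
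$$|dx(Z_i)|^2\ge c-|Z_i-e_i|^2,\qquad \langle D\Psi,Z_i\rangle^2\le C\langle D\varphi,Z_i\rangle^2+C\varphi^{1+\gamma}|dx(Z_i)|^2.\qquad\square$$

For this choice, $(\varphi_0)_+\ge\rho$ on $M$.

## 4. Proof of Theorem 1

Write $\varepsilon=\varepsilon_n$; it will be chosen small in terms of $n$. We may assume $\delta\le1/(4L)$, so that $\delta\rho\le d/2$. Let $\Psi$ be the weight of Lemma 3.1. Put $H=C_1/\delta$, where $C_1$ is large in terms of the data and $\varepsilon$.

It suffices to prove $\Psi\kappa_1\le8H$ on $M'$. Suppose this fails.

### Step 1. The test function

For $X=(x,u(x))\in M'$, $Y\in M$ and $0<b<a$, put
$$z=Y-X,\qquad \ell=|z|,\qquad m=a-b,\qquad \nu=\nu(X),$$
$$E=b\big(2\langle z,\nu\rangle-a\ell^2\big),\qquad Z=X+\frac{\nu-bz}{m}.$$
Let $\mathcal D$ be the open set of quadruples $(X,Y,a,b)$ with
$$m\Psi(X)>H,\qquad \ell<\delta\rho(x),\qquad E>0 .$$

By (1.2), on $\mathcal D$ we have

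$$0<\langle z,\nu\rangle\le\varepsilon\ell,\qquad a\ell\le2\varepsilon,\qquad E\le4\varepsilon^2,\qquad |Z-X|\le2/m. \tag{4.1}$$

Since $1/m<\Psi(X)/H$, (3.1) shows that for large $C_1$,

$$\ell\le\tfrac12\min\{\delta\rho,1\},\qquad B(X,3/m)\subset\mathcal O,\qquad \sup|D\Psi|\le\varepsilon m\Psi(X). \tag{4.2}$$

Define
$$Q=m\,\Psi(Z)\exp\big(E^{1/4}\big),\qquad Q^*=\sup_{\mathcal D}Q .$$
For small $\varepsilon$ we have $\frac12m\Psi(X)\le Q\le2m\Psi(X)$ on $\mathcal D$.

### Step 2. The supremum is attained

In this step only, constants in $O(\cdot)$ may depend on $u$ and $\tau$. We claim that

$$Q^*>m_0\Psi(X+\nu/m_0)\ge\tfrac12m_0\Psi(X)\qquad\text{if }X\in M',\ \ H/\Psi(X)<m_0\le\kappa_1(X). \tag{4.3}$$

Let $Y$ approach $X$ along the normal section in direction $e_1$, from the side on which the cubic Taylor term is nonnegative. Then $2\langle z,\nu\rangle\ge\kappa_1\ell^2-O(\ell^4)$. Take $b=\ell^{3/2}$ and $a=m_0-2b$. For small $\ell$ we have $E\ge\ell^5$, the quadruple lies in $\mathcal D$, and
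$$Q\ge\big(m_0\Psi(X+\nu/m_0)-O(\ell^{3/2})\big)\big(1+\ell^{5/4}\big).$$
This proves (4.3). In particular $Q^*>4H$.

On $\mathcal D$ the number $a<2\langle z,\nu\rangle/\ell^2$ is bounded, because $u$ is $C^2$ on the relevant compact set. So a maximizing sequence has a limit point $(X,Y,a,b)$, with $X\in M'$, $m\Psi(X)\ge2H$ and $\ell\le\delta\rho/2$.

If $\ell=0$, then $m\le a\le\kappa_1(X)$ and $Q^*=m\Psi(X+\nu/m)$, contradicting (4.3).

If $\ell>0$ and $E=0$, replace $(a,b)$ by $(a-t,b+t)$ with small $t>0$. Both factors of $E$ were nonnegative, so now $E\ge t^2\ell^2$. The exponential gains at least $\sqrt{t\ell}$, while $m\Psi(Z)$ changes by $O(t)$. This contradicts maximality.

Thus the maximum is attained in $\mathcal D$. From now on we work at a maximum point. If $\kappa_1>m$, we may apply (4.3) with $m_0=\kappa_1$. In either case,

$$\kappa_1(X)\le4m. \tag{4.4}$$

### Step 3. First variation

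From here on, constants in $O(\cdot)$ depend only on $n$. Fix the number $\Lambda=\frac14E^{-3/4}m\Psi(Z)$. Let $\lambda$ be the first-order Taylor polynomial of $\Psi/\Lambda$ at $Z$, and let $P=D\lambda$.

The maximum point is a critical point of
$$G:=m\lambda(Z)+E=\langle P,\nu\rangle+a\lambda(X)-b\lambda(Y)+2b\langle z,\nu\rangle-ab\ell^2 .$$
Put
$$W=P+2bz,\qquad w=\langle W,\nu\rangle,\qquad U=2\nu-2az-P .$$
Differentiating $G$ in $a$, $b$, $X$ and $Y$ gives, respectively,

$$\lambda(X)=b\ell^2,\quad \lambda(Y)=2\langle z,\nu\rangle-a\ell^2,\quad (a-\kappa_i)\langle W,e_i\rangle=0,\quad U\perp T_YM. \tag{4.5}$$

By (4.1) and (4.2), each of $\lambda(X),\lambda(Y),\lambda(Z)$ equals $(1+O(\varepsilon))\Psi(X)/\Lambda$. Hence
$$E=b\lambda(Y)=(1+O(\varepsilon))b^2\ell^2,\qquad 4E^{3/4}=m\lambda(Z)=(1+O(\varepsilon))mb\ell^2 .$$
Together with (4.1), (4.2) and (4.5), this gives

$$b=(1+O(\varepsilon))\frac{m^2\ell}{16}\le\varepsilon m,\quad |P|\le mb\ell^2,\quad \langle z,\nu\rangle\le m\ell^2,\quad |w|\le3mb\ell^2. \tag{4.6}$$

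The tangential part of $W$ is therefore $2b(z+O(\varepsilon\ell))\ne0$. By (4.5) it is a principal direction with curvature $a$. Choose the principal frame so that it is a positive multiple of some $e_j$. Then

$$\kappa_j=a,\qquad z=\ell(e_j+O(\varepsilon)),\qquad \langle W,e_i\rangle=0\quad(i\ne j). \tag{4.7}$$

Let $R$ be the reflection across $z^\perp$. By (4.5),
$$\langle P,z\rangle=\lambda(Y)-\lambda(X)=2\langle z,\nu\rangle-(a+b)\ell^2 .$$
Thus $\langle2\nu-W,z\rangle=m\ell^2$, and so
$$R(2\nu-W)=2\nu-W-2mz=U .$$

This identity has two consequences. First, $|U|\ge2-w>0$. Also $U=|U|\nu(Y)$, since $U/2$ and $\nu(Y)$ both equal $\nu+O(\varepsilon)$.

Second, the orthonormal vectors $\tilde e_i=Re_i$, $i\ne j$, are tangent to $M$ at $Y$. They satisfy $\tilde e_i=e_i+O(\varepsilon)$. Complete them to an orthonormal basis of $T_YM$, choosing the sign of the last vector so that
$$\tilde e_j=-e_j+O(\varepsilon).$$

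### Step 4. Second variation

For each $i$, move $X$ and $Y$ along geodesics with velocities $e_i$ and $\tilde e_i$. Move $a,b$ at constant speeds $\dot a,\dot b$, chosen below so that $\dot E=0$ initially. Then $m\Psi(Z)$ is also stationary. Writing $Z_i=\dot Z$, maximality gives

$$0\ge\ddot G+\frac m\Lambda D^2\Psi(Z_i,Z_i). \tag{4.8}$$

Let $z_i=\langle z,e_i\rangle$ and $P_i=\langle P,e_i\rangle$, and note that $\dot z=\tilde e_i-e_i$. Direct differentiation, using (4.5), gives

$$\dot E=\dot b\,\lambda(Y)+b\big(2(a-\kappa_i)z_i+\langle P,\dot Y\rangle-\dot a\ell^2\big), \tag{4.9}$$

$$\ddot G=\langle W,\ddot\nu\rangle+\langle aW-2b\nu,\ddot X\rangle+b\langle U,\ddot Y\rangle+q_i, \tag{4.10}$$

where

$$q_i=2\dot a\big(P_i-\dot b\ell^2-2b\langle z,\dot z\rangle\big)+4\dot b(a-\kappa_i)z_i-4b\kappa_i\langle e_i,\dot z\rangle-2ab|\dot z|^2. \tag{4.11}$$

**Directions $i\ne j$.** Put $\zeta=2z_i/\ell^2$. Then $\dot z=-\zeta z$, and $P_i=-\zeta b\ell^2$ by (4.7). Choose
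$$\dot b=\zeta b,\qquad \dot a=\zeta(a-\kappa_i).$$
The vector $bz$ is then stationary. From $E=2\langle bz,\nu\rangle-(a/b)|bz|^2$ we get
$$\dot E=-2b\kappa_iz_i+\zeta\kappa_ib\ell^2=0 .$$
The first bracket in (4.11) vanishes, and the other terms cancel:

$$q_i=2b\zeta^2\ell^2\big((a-\kappa_i)+\kappa_i-a\big)=0. \tag{4.12}$$

Moreover $Z_i=(1-\kappa_i/m)e_i-(\dot m/m)(Z-X)$. Stationarity of $m\Psi(Z)$ gives $-\dot m/m=\langle D\Psi,Z_i\rangle/\Psi(Z)$. Hence

$$|Z_i-e_i|\le\frac{|\kappa_i|}{m}+\frac4H|\langle D\Psi,Z_i\rangle|. \tag{4.13}$$

**Direction $j$.** Since $\kappa_j=a$, the last three terms of (4.11) add up to $-2ab(|\tilde e_j|^2-1)=0$. Choose $\dot b=2b/\ell$, and determine $\dot a$ from $\dot E=0$.

Because $\lambda(Y)=b\ell^2+O(|P|\ell)$, (4.9) gives
$$\dot m=\dot a-\dot b=O(|P|/\ell^2)=O(mb).$$
Thus $\dot a=(2+O(\varepsilon))b/\ell$. Also $\langle z,\dot z\rangle=(-2+O(\varepsilon))\ell$, so the first bracket in (4.11) equals $(2+O(\varepsilon))b\ell$. Therefore

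$$q_j=(8+O(\varepsilon))b^2\ge mb\ell^2\cdot\frac{m^2}{5\varepsilon},\qquad |Z_j|\le C_n. \tag{4.14}$$

The first inequality uses (4.6) and $m\ell\le2\varepsilon$. The second follows by differentiating the definition of $Z$.

### Step 5. Conclusion

Multiply (4.10) by $F_i$ and sum over the $n$ variations. By (2.3),
$$\sum F_i\langle U,\ddot Y\rangle=|U|\sum F_i\,h_Y(\tilde e_i,\tilde e_i)\ge(2-w)\,kf^{1-1/k}f(Y)^{1/k}.$$
Using (2.1) and (2.4), we obtain

$$\begin{aligned}\sum F_i(\ddot G-q_i)\ge{}&-wS-\langle W,\nabla f\rangle+kf(aw-2b)\\&+b(2-w)\big(kf+\langle Df,Y-X\rangle-Cg^{k-2}\ell^2/d\big).\end{aligned} \tag{4.15}$$

Apart from the term containing $1/d$, the right side equals
$$w(kfm-S)-\langle P,\nabla f\rangle+2b\langle Df,\nu\rangle\langle z,\nu\rangle-bw\langle Df,z\rangle .$$
By Lemma 2.1(a) and (4.4), $S+kfm\le C_nm^2F_j$. We also have $1/d\le Cm$ and $|Df|\le Cg^{k-2}$. So (4.6) yields

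$$\sum F_i(\ddot G-q_i)\ge-mb\ell^2\big(C_nm^2F_j+Cg^{k-2}\big). \tag{4.16}$$

By (4.13) and (4.14), the error term in (3.3) satisfies
$$\mathcal R\le C_nF_j+32H^{-2}\sum F_i\langle D\Psi,Z_i\rangle^2 .$$
For large $H$, (3.3) therefore gives
$$\sum F_iD^2\Psi(Z_i,Z_i)\ge c\Psi(X)^{1+\gamma}\mathcal F-CF_j .$$

Now sum (4.8) with weights $F_i$, and divide by $mb\ell^2=(1+O(\varepsilon))m\Psi(X)/\Lambda$. This gives
$$0\ge\Big(\frac1{5\varepsilon}-C_n\Big)m^2F_j-\frac{CF_j}{\Psi(X)}+c\Psi(X)^\gamma\mathcal F-Cg^{k-2}.$$
Since $\Psi\le C$, we have $1/\Psi(X)\le Cm^2/H^2$. Since $\kappa_1\ge a>m$, (2.2) gives $\Psi(X)^\gamma\mathcal F\ge cH^\gamma g^{k-2}$. Hence
$$0\ge\Big(\frac1{5\varepsilon}-C_n-\frac C{H^2}\Big)m^2F_j+(cH^\gamma-C)g^{k-2}.$$
Choose $\varepsilon$ small in terms of $n$, and then $C_1$ large. Both terms are positive, a contradiction. $\square$

## 5. Proof of Theorem 3

After a dilation of $x$ by a factor depending only on $L$ and $\varepsilon$, we may assume $|Du|\le\varepsilon/2$. Then (1.2) holds with $\delta=1$. We follow Section 4 and record the formulas that change.

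Now $\kappa_i$ and $e_i\in\mathbb R^n$ are the eigenvalues and orthonormal eigenvectors of $D^2u(x)$. A superscript $\flat$ denotes the horizontal part of a vector. Lemma 3.1 holds with $|Z_i^\flat-e_i|$ in place of $|Z_i-e_i|$: in its proof take $B=D^2\bar u$, $\bar e_i=e_i$ and $w_i=Z_i^\flat-e_i$.

For $X=(x,u(x))$ and $Y=(y,u(y))$, set
$$z=y-x,\qquad \ell=|z|,\qquad \Delta=u(y)-u(x)-Du(x)\cdot z,$$
$$\nu=\big(-Du,-\tfrac12|Du|^2\big)(x),\qquad E=b(2\Delta-a\ell^2),\qquad Z=X+\frac{\nu-b(Y-X)}m .$$
Steps 1 and 2 hold with $\Delta$ in place of $\langle z,\nu\rangle$.

In Step 3,
$$G=\langle P,\nu\rangle+a\lambda(X)-b\lambda(Y)+2b\Delta-ab\ell^2 .$$
Put $w=P_{n+1}$, $\bar P=P^\flat+wDu(x)$ and $W=\bar P+2bz$. Since $\partial_i\nu=-\kappa_i\partial_iX$, the first three identities in (4.5) are unchanged. So are (4.6) and (4.7). The fourth identity becomes
$$(2-w)\big(Du(y)-Du(x)\big)=2az+\bar P .$$
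Also $\lambda(Y)-\lambda(X)=\bar P\cdot z+w\Delta$, whence
$$\bar P\cdot z=(2-w)\Delta-(a+b)\ell^2 .$$

Let $R$ be the reflection of $\mathbb R^n$ across $z^\perp$, and put $\tilde e_i=Re_i$ for every $i$. Again $\tilde e_j=-e_j+O(\varepsilon)$. For $i\ne j$, the last two displays and $\bar P_i=-\zeta b\ell^2$ give

$$\big(Du(y)-Du(x)\big)\cdot\tilde e_i=-\zeta\Delta. \tag{5.1}$$

Move $x,y$ along straight lines with velocities $e_i,\tilde e_i$. Then (4.9) is unchanged, and (4.10) becomes
$$\ddot G=-W\cdot Du_{ii}-w\kappa_i^2+(aw-2b)\kappa_i+b(2-w)D^2u(y)(\tilde e_i,\tilde e_i)+q_i .$$
Here $q_i$ is given by (4.11), with $\bar P_i$ in place of $P_i$.

Choose $\dot a,\dot b$ as before. For $i\neq j$, (5.1) shows that $b\Delta$ has derivative $-b\kappa_iz_i$, so again $\dot E=0$. Thus (4.12)–(4.14) hold, with $Z_i^\flat$ on the left sides of the bounds for $Z_i$.

Summing gives (4.15) with $\nabla f=D[f(x,u(x))]$. Since
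$$\langle Df,Y-X\rangle-\nabla f\cdot z=f_u\Delta,$$
(4.16) follows. The rest of Step 5 applies unchanged. $\square$

## 6. Proof of Theorem 2(a)

Let $\Psi$ be the weight of Lemma 3.1 and put $\eta=\Psi|_{M'}$. By (2.1), and (3.3) with $Z_i=e_i$,

$$\mathcal L\eta\ge c\eta^{1+\gamma}\mathcal F-C(f+F_1). \tag{6.1}$$

The theorem therefore follows from the next lemma.

**Lemma 6.1.** *Let $\Psi$ be any weight as in Section 3, and suppose that $\eta=\Psi|_{M'}$ satisfies (6.1). If $|Du|\le\tan\theta_0$ and $\alpha>1+(2\theta_0/\pi)^2$, then $\eta^\alpha\kappa_1\le C(\text{data},\alpha,\theta_0)$. If $k=n$, then $\eta\kappa_1\le C$.*

*Proof.* Constants may now depend on $\alpha$ and $\theta_0$. We may assume $\alpha\le2$. Choose $\omega>1$ and $\mu$ with
$$(2\theta_0/\pi)^2<\omega^{-2}<\mu<\alpha-1 .$$
Let $\theta$ be the spherical distance to $\mathbf e$. On the cap $\{\theta\le\theta_0\}\subset\mathbb S^n$ define the smooth function $\Phi=-\mu\log\cos(\omega\theta)$.

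The spherical Hessian of $\cos\omega\theta$ has eigenvalues $-\omega^2\cos\omega\theta$ and $-\omega\sin\omega\theta\cot\theta$. The second is at most the first, because $\tan\omega\theta\ge\omega\tan\theta$. Hence
$$\operatorname{Hess}\Phi\ge\mu\omega^2\,\mathrm{Id}+\mu^{-1}d\Phi\otimes d\Phi .$$
Write $\Phi_i=\nabla_i(\Phi\circ\nu)$, so that $|\Phi_i|\le C|\kappa_i|$. By (2.1),

$$\mathcal L(\Phi\circ\nu)\ge\mu\omega^2S+\mu^{-1}\sum F_i\Phi_i^2-Cg^{k-2}. \tag{6.2}$$

The function $\eta^\alpha\kappa_1e^{\Phi(\nu)}$ attains its maximum in $M'$. Suppose that $N=\eta\kappa_1\ge1$ there. Extend $e_1$ by parallel transport along radial geodesics. Then $\log h_{11}+\alpha\log\eta+\Phi(\nu)$ has a local maximum. With $t_i=\nabla_ih_{11}/\kappa_1$ and $p_i=\nabla_i\eta/\eta$,

$$t_i+\Phi_i+\alpha p_i=0. \tag{6.3}$$

Differentiate (1.1) twice. The concavity of $\sigma_k^{1/k}$ and the Codazzi equations give
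$$\sum F_i\nabla_{11}h_{ii}\ge kf^{1-1/k}\nabla_{11}(f^{1/k})+2\kappa_1^2\sum_{i\ge2}F_{1i}t_i^2 .$$
Apply (2.4) along the geodesic with direction $e_1$. Since $1/d\le C\kappa_1$, the first term on the right is at least $-C\kappa_1g^{k-2}$. We also have
$$\nabla_{ii}h_{11}=\nabla_{11}h_{ii}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2,$$
and $(f+F_1)/\eta\le CS/N$ by Lemma 2.1(a). Combining these facts with (6.1), (6.2) and (2.2) gives

$$0\ge\Big(\mu\omega^2-1-\frac CN\Big)S+(cN^\gamma-C)g^{k-2}+\sum_iJ_i, \tag{6.4}$$

where, with $F_{11}=0$,
$$J_i=F_i\big(\mu^{-1}\Phi_i^2-t_i^2-\alpha p_i^2\big)+2\kappa_1F_{1i}t_i^2 .$$

Let $s\in(0,1)$ be small. We distinguish two kinds of indices.

*Indices with $|\kappa_i|\ge s\kappa_1$.* Since $\mu<1$, (6.3) gives $t_i^2\le\mu^{-1}\Phi_i^2+Cp_i^2$. Hence
$$J_i\ge-CF_i/\eta^2\ge-CS/(sN)^2 .$$

*Indices with $|\kappa_i|<s\kappa_1$.* Here $\kappa_1F_{1i}\ge(F_i-F_1)/(1+s)$, so
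$$J_i\ge F_i\Big(\mu^{-1}\Phi_i^2+\frac{1-s}{1+s}t_i^2-\alpha p_i^2\Big)-2F_1t_i^2 .$$
By (6.3) and the Cauchy–Schwarz inequality, the bracket is nonnegative once $\mu+\frac{1+s}{1-s}\le\alpha$. This holds for small $s$. Also $F_1t_i^2\le C(s^2+N^{-2})S$ by (6.3).

Recall that $\mu\omega^2>1$. Fixing $s$ small, we see that (6.4) is impossible for large $N$. Thus $N\le C$. Since $\eta$ and $\Phi$ are bounded, the first assertion follows.

If $k=n$, use the function $\Phi$ chosen for exponent $2$, but put $\alpha=1$ in the test function. Only the indices with $|\kappa_i|<s\kappa_1$ need a new argument. Now $\kappa_i>0$, so $\kappa_1F_{1i}\ge F_i-F_1$. Also $F_i\kappa_i=f$. Therefore
$$J_i+2F_1t_i^2\ge F_i(t_i^2-p_i^2)\ge2F_ip_i\Phi_i\ge-Cf/\eta\ge-CS/N,$$
and we conclude as before. $\square$

## 7. Proof of Theorem 2(b)

A continuous function on an open subset of $\mathbb R^{n+1}$ is *$(k+1)$-convex* if every $C^2$ function touching it from above has Hessian eigenvalues in $\overline\Gamma_{k+1}\subset\mathbb R^{n+1}$ at the contact point. Equivalently, its mollifications have Hessian eigenvalues in $\overline\Gamma_{k+1}$ (see [TW, §2]). For a locally semiconvex function it suffices to check the Hessian almost everywhere, because the singular part of its distributional Hessian is nonnegative.

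Let $r$ be the distance to the closed hypograph $\{(x,t):x\in\overline\Omega,\ t\le\bar u(x)\}$, and put
$$\mathcal V=\{(x,t):x\in\Omega,\ 0<t-\bar u(x)<d(x)\}.$$
For points of $\mathcal V$, all nearest points of the hypograph lie over $B(x,d(x))\subset\Omega$. Hence

$$\frac{t-\bar u(x)}{2L}\le r(x,t)\le t-\bar u(x)\quad\text{in }\mathcal V. \tag{7.1}$$

**Lemma 7.1.** *If $\bar u$ is admissible, then $r^{-n}$ is $(k+1)$-convex in $\mathcal V$.*

*Proof.* The function $r$ is locally semiconcave, so $r^{-n}$ is locally semiconvex. It suffices to consider a point $Z$ where $r$ is twice differentiable.

Let $Y$ be its nearest point, $r_0=r(Z)$, and $\xi=Dr(Z)=(Z-Y)/r_0$. Since $\bar u$ is Lipschitz, $\xi_{n+1}>0$. Since $|Dr|=1$ almost everywhere, $D^2r(Z)\xi=0$. Let $\mu_i^0$ be the eigenvalues of $-D^2r(Z)$ on $\xi^\perp$. The inequality $r\le|\cdot-Y|$ gives $\mu_i^0\ge-1/r_0$.

Fix $\epsilon>0$ and put $\mu_i=\mu_i^0+\epsilon$. Consider the paraboloid
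$$\Sigma=\Big\{Z+v+\tfrac12\sum\mu_iv_i^2\,\xi:\ v\perp\xi\Big\},$$
with unit normal $\nu_\Sigma$ equal to $\xi$ at $Z$. Near $Z$ we have $r\ge r_0$ on $\Sigma$.

For $0\le t\le r_0$, the points
$$p-t\,\nu_\Sigma(p)-(r_0-t)\xi,\qquad p\in\Sigma\text{ near }Z,$$
form a smooth hypersurface through $Y$. At $Y$ it has normal $\xi$ and principal curvatures $\mu_i/(1+t\mu_i)$. Each of its points is within distance $r_0$ of the corresponding $p$, so it is not interior to the hypograph. Thus the hypersurface is a graph touching $\bar u$ from above.

Its curvature vector therefore lies in $\overline\Gamma_k$. Since every entry is strictly increasing in $\epsilon$, and $\epsilon>0$ is arbitrary, it lies in $\Gamma_k$.

The polynomial $J(t)=\prod(1+t\mu_i)$ has only real roots, and hence so does
$$J^{(k)}(t)=k!\,J(t)\,\sigma_k\Big(\frac{\mu_1}{1+t\mu_1},\dots,\frac{\mu_n}{1+t\mu_n}\Big).$$
This polynomial is positive on $[0,r_0]$ and has at most $n-k$ roots $t_l$. Consequently
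$$(k+1)\frac{\sigma_{k+1}(\mu)}{\sigma_k(\mu)}=\frac{J^{(k+1)}(0)}{J^{(k)}(0)}=-\sum_l\frac1{t_l}\ge-\frac{n-k}{r_0}.$$
It follows that $(\mu,(n+1)/r_0)\in\Gamma_{k+1}$. Let $\epsilon\to0$. The eigenvalues of $D^2(r^{-n})(Z)$ are $nr_0^{-n-1}(\mu^0,(n+1)/r_0)$, so they lie in $\overline\Gamma_{k+1}$. $\square$

We now glue vertical translates of $r^{-n}$. Put
$$\vartheta_3=\frac1{8L},\qquad \vartheta_2=\frac{\vartheta_3}{4L},\qquad \vartheta_1=\frac{\vartheta_2}2 .$$
Choose $\beta=\beta(n,L)\ge1$ with $(1+\vartheta_1)^\beta>2(4L)^n$. For $X\in\mathcal U$ with $\psi(X)>0$, let $s_l=\psi(X)/(1-\vartheta_l)$, and define
$$v_s(X)=s^\beta\left[\Big(\frac{\vartheta_2s}{r(X+s\mathbf e)}\Big)^n-2^{-n}\right],\qquad \varphi_0(X)=\max_{s_1\le s\le s_3}v_s(X).$$
Set $\varphi_0=0$ where $\psi\le0$.

For $s\in[s_1,s_3]$ we have $0<s-\psi\le2\vartheta_3\psi<d$, so $X+s\mathbf e\in\mathcal V$. By (7.1),
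$$v_{s_3}\le0,\qquad v_{s_2}\ge\tfrac12s_2^\beta,\qquad v_s\le(4L)^ns^\beta .$$
Since $s_2/s_1\ge1+\vartheta_1$, the maximum is attained at some $s$ strictly between $s_1$ and $s_3$. For that fixed $s$, we have $\varphi_0\ge v_s$ near $X$, with equality at $X$. By Lemma 7.1, $v_s$ is $(k+1)$-convex near $X$, and $|Dv_s|\le Cs^{\beta-1}\le C$ there.

The function $\varphi_0$ is continuous and satisfies
$$\tfrac12\psi_+^\beta\le\varphi_0\le C\psi_+^\beta\le C\psi_+ .$$
At each point it is touched from below by a $(k+1)$-convex function with gradient bounded by $C$, namely some $v_s$ or $0$. Hence $\varphi_0$ is $(k+1)$-convex in $\mathcal U$ and $|D\varphi_0|\le C$.

Let $\Psi$ be the associated weight. The eigenvalues of $D^2\varphi$ lie in $\overline\Gamma_{k+1}$. Deleting the largest one leaves a vector in $\overline\Gamma_k$. By interlacing, the restriction of $D^2\varphi$ to any hyperplane has eigenvalues in $\overline\Gamma_k$. So $\sum F_iD^2\varphi(e_i,e_i)\ge0$ by (2.3).

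Now (3.2) and (2.1) give (6.1). Lemma 6.1 with $\alpha=2$ yields $\rho^{2\beta}|h|\le C$. $\square$

## 8. Proof of Proposition 4

Write $x=(x_1,x')$ and let $t>0$ be small. The symbol $\asymp$ denotes comparability with constants depending only on $n$.

For the Hessian equation take
$$u=x_1^2/t+t|x'|^2,\qquad \bar u=t,\qquad \Omega=\{u<t\}.$$
Then $f$ is a constant $\asymp t^{k-2}$, and the data are bounded as $t\to0$. At the origin, $\rho^\alpha|D^2u|\asymp t^{\alpha-1}$.

For (1.1), consider the hypersurface of revolution $|(x',x_{n+1}-1/t)|=R(x_1)$. Its principal curvatures are
$$\kappa_1=\frac{-R''}{(1+R'^2)^{3/2}},\qquad \kappa_2=\dots=\kappa_n=\frac1{R\sqrt{1+R'^2}}.$$
Solve the ordinary differential equation
$$\binom{n-1}{k-1}\kappa_1\kappa_2^{k-1}+\binom{n-1}{k}\kappa_2^k=t^{k-2},\qquad R(0)=1/t,\quad R'(0)=0 .$$
As long as $|R'|\le1$ and $1/(2t)\le R\le 2/t$, we have $\kappa_2\asymp t$ and $\kappa_1\asymp-R''\asymp1/t$. So the solution exists, with these bounds, for $|x_1|\le ct$.

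On $\{|x_1|\le ct,\ |x'|\le1\}$, the lower sheet is the graph of
$$u=1/t-\sqrt{R(x_1)^2-|x'|^2}.$$
It has positive principal curvatures, solves (1.1) with $f=t^{k-2}$, and satisfies
$$u\asymp x_1^2/t+t|x'|^2,\qquad |Du|\le C_n\big(|x_1|/t+t|x'|\big).$$

Take $\bar u=c_0t$ and $\Omega=\{u<c_0t\}$, with $c_0=c_0(n)$ small. Then $\overline\Omega$ lies inside the above region and $|Du|\le\varepsilon_n/2$ on $\Omega$. So (1.2) holds with $\delta=1$, and the data are bounded as $t\to0$. At the origin, $\rho=c_0t$ and $|h|\asymp1/t$. Hence $\rho^\alpha|h|\to\infty$ for every $\alpha<1$. $\square$
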